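\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,yhmath}
\usepackage{hyperref}

\theoremstyle{remark}
\newtheorem{para}{\bf}[subsection]
\newtheorem{rem}[para]{\bf Remark}
\theoremstyle{definition}
\newtheorem{dfn}[para]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{cor}[para]{Corollary}
\newtheorem{prop}[para]{Proposition}

\newcommand{\vpi}{\varpi}
\newcommand{\bbB}{{\mathbb B}}
\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbX}{{\mathbb X}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qp}{{\mathbb Q}_p}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frl}{{\mathfrak l}}
\newcommand{\fro}{{\mathfrak o}}
\newcommand{\frU}{{\mathfrak U}}
\newcommand{\frX}{{\mathfrak X}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
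\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\sC}{{\mathscr C}}
\newcommand{\sD}{{\mathscr D}}
\newcommand{\sF}{{\mathscr F}}
\newcommand{\sM}{{\mathscr M}}
\newcommand{\sN}{{\mathscr N}}
\newcommand{\sP}{{\mathscr P}}
\newcommand{\wD}{\wideparen{\mathcal D}}
\newcommand{\Loc}{{\mathscr L}oc}
\newcommand{\rig}{{\rm rig}}
\newcommand{\Sh}{{\rm Sh}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\im}{{\rm im}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sub}{\subset}

\begin{document}

\title[Locally analytic representations as equivariant sheaves]{Locally analytic representations as equivariant abelian sheaves on flag varieties}
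\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split reductive $p$-adic group which is not a torus. Huyghe, Patel, Schmidt and Strauch describe its admissible locally analytic representations with trivial infinitesimal character by systems of arithmetic $\sD$-modules on the formal models of the flag variety. Passing to the limit $\frX_\infty$ of these models, they obtain a faithful functor to equivariant sheaves of modules. We prove that this functor is fully faithful, even if one retains only the underlying $G$-equivariant sheaf of abelian groups. Its essential image is defined by a local condition, which for semisimple groups is finite presentation. The results extend to non-split groups, with sheaves of vector spaces over a splitting field. We also prove, for every $p$-adic Lie group, that equivariant linear maps between coadmissible modules are automatically continuous.
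\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $L$ be a finite extension of $\Qp$, let $\bbG$ be a connected split reductive $L$-group with flag variety $\bbX$, and put $G=\bbG(L)$. The dual of an admissible locally analytic $G$-representation with trivial infinitesimal character $\theta_0$ is a coadmissible $D(G,L)_{\theta_0}$-module. The main theorem of Huyghe, Patel, Schmidt and Strauch \cite[Thm.~2]{HPSS} identifies these modules with the objects of a category $\sC^G_\cF$ of projective systems. An object $\sM$ has one coherent $\sD^\dagger_{\frX,k}$-module for each special vertex of the building, each admissible blow-up $\frX$ of the smooth model at that vertex, and each large congruence level $k$. It also carries transition maps and an action of $G$. Its limit $\sM_\infty$ is an equivariant module over a sheaf $\sD_\infty$ of infinite order differential operators on the Zariski-Riemann space $\frX_\infty=\varprojlim\frX$. The functor $\sM\rightsquigarrow\sM_\infty$ is shown in \cite[sec.~5.3]{HPSS} to be faithful. Whether it is full, and what its essential image is, are not determined there.

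In this paper we answer both questions. The localization theorem holds with the single sheaf $\sM_\infty$ in place of the projective system, and it is enough to know $\sM_\infty$ as an equivariant sheaf of abelian groups.

We work in the following generality. The group $\bbG$ is any connected reductive $L$-group which is not a torus, $G\sub\bbG(L)$ is an open subgroup, and $K/L$ is a complete discretely valued extension which splits $\bbG$. The spaces $\bbX$ and $\frX_\infty$ are formed over $K$. In this introduction $\Sh_G(\frX_\infty)$ denotes the category of $G$-equivariant sheaves of {\it abelian groups} if $K=L$, and of $K$-vector spaces otherwise. Here $G$ is regarded as an abstract group, and the sections carry no topology. There is a localization functor $\Loc$ with values in this category. In the setting of \cite{HPSS} it produces the sheaves $\sM_\infty$, cf. \ref{comparison}.

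{\bf Theorem 1} (cf. \ref{main1}){\bf .} {\it The functor $\Loc$ from coadmissible $D(G,K)_{\theta_0}$-modules to $\Sh_G(\frX_\infty)$ is exact and fully faithful. It remains so if the equivariant structure is restricted to a dense subgroup of $G$.}

Thus the action of $\cO$, the action of differential operators, the topologies, and all the modules $\sM_{\frX,k}$ can be recovered from the group action on an abelian sheaf.

To describe the image, let $H\sub G$ be a compact open subgroup with image $\overline H$ in the adjoint group, and let $\sP_H$ be the localization of $D(\overline H,K)_{\theta_0}$. This $H$-equivariant sheaf plays the role of $\cD_\bbX$ in the classical theory \cite{BB}. We call $\sF\in\Sh_G(\frX_\infty)$ {\it locally of finite presentation} if every point has an open neighbourhood $U$, stable under some $H$, on which there is an exact sequence of $H$-equivariant sheaves
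$$\sP_H^{\,a}|_U\lra\sP_H^{\,b}|_U\lra\sF|_U\lra0\;.$$

{\bf Theorem 2} (cf. \ref{locality}, \ref{main2}){\bf .} {\it (i) Belonging to the essential image of $\Loc$ is a condition which is local on $\frX_\infty$ and on $G$.

(ii) If $\bbG$ is semisimple, then $V\rightsquigarrow\Loc(V')$ is an anti-equivalence from the admissible locally analytic $G$-representations with infinitesimal character $\theta_0$ onto the full subcategory of $\Sh_G(\frX_\infty)$ of sheaves locally of finite presentation. For reductive $\bbG$, this subcategory corresponds to those $V$ on which an open subgroup of the center acts trivially.}

The proofs rest on an automatic continuity principle. Its simplest consequence needs no hypothesis on the group or on the infinitesimal character.

{\bf Theorem 3} (cf. \ref{main3}){\bf .} {\it Let $G$ be any locally $L$-analytic group and $\Gamma\sub G$ a dense subgroup. The forgetful functor from coadmissible $D(G,K)$-modules to abstract $K[\Gamma]$-modules is fully faithful.}

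Here is an outline. The failure of an equivariant map to be linear over a completed algebra is measured by a map $\phi$ which vanishes on a dense subalgebra. On the closure of the image of $\phi$, no element of the algebra can act as a non-surjective isometry. Our Banach algebras have commutative reduction, and generic freeness produces such isometries unless the image is small. For Theorem 3, small means finite-dimensional. For Theorem 1 the argument only places the image inside a vector bundle with connection. We then embed the functions near a point of $\bbX$ into a finitely generated module over a completed enveloping algebra, and apply the argument again. It follows that the given map commutes with the Lie algebra. The classical localization theorem and a third application of the argument finish the proof.

Besides \cite{HPSS}, the closest earlier work is that of Ardakov \cite{Ar}, on whose local theory and localization theorem we build. His target category is defined locally, but its objects are equivariant $\cD$-modules with Fr\'echet topologies, and its morphisms are required to be continuous. The introduction of the arXiv version of \cite{Ar} motivates this by a failure of fullness for restriction along $K[G]\ra D^\infty(G,K)$. Theorem 3 shows that, for our fields $K$, this does not occur on coadmissible modules. Twisted versions of the two localization theorems are due to Sarrazola-Alzate \cite{Sa} and Mathers \cite{Ma}. We prove Theorems 1 and 2 only for $\theta_0$; see \ref{twisted} for what we obtain for other characters.

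Lemma \ref{hump} adapts the gliding hump argument behind the stability lemma of Jewell and Sinclair \cite{JS}; see \cite{Da} for this circle of ideas, and \cite{Jo} for complex Banach modules over abelian groups. The use of $b$-functions to bound denominators in \ref{embedding} follows \cite{ABW,BiBo}. Lemma \ref{generators} is a topological form of a theorem of Stafford \cite{St}.

{\it Notation.} We write $\fro$, $\vpi$, $\kappa$ for the ring of integers, a uniformizer and the residue field of $K$, and $\frg$ for the Lie algebra of $\bbG_K$. We fix a subfield $K_0\sub K$ whose closure $F$ satisfies $FL=K$. The main examples are $K_0=K$, and $K_0=\Q$ when $K=L$. From now on $\Sh_G$ denotes equivariant sheaves of $K_0$-vector spaces. For $K_0=\Q$ these form a full subcategory, defined by a local condition, of the equivariant abelian sheaves. Sheaves on $\bbX^\rig$ and on $\frX_\infty$ are identified as in \cite{vdPS}. Groups act on the left, and modules are left modules. For Fr\'echet-Stein algebras and coadmissible modules we refer to \cite[sec.~3]{ST}.

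\section{Automatic linearity}

\subsection{Maps which vanish on a dense subalgebra} In this subsection we only use that $[K:F]$ is finite. The results therefore apply equally to finite extensions of $K$.

\begin{lemma}\label{hump} Let $D$ be a Fr\'echet algebra over $\Qp$, and let $R\sub D$ be a dense $\Q$-subalgebra which acts by bounded operators on a Banach space $E$. Suppose that $\phi:D\ra E$ is an $R$-linear map with dense image and $\phi(1)=0$. Then every isometry $u:E\ra E$ which is a limit, in operator norm, of elements of $R$ is surjective.
\end{lemma}

\begin{proof} Suppose not, and choose $a\in R$ with $\|a-u\|<1$. Then $a$ is an isometry. It is not surjective, for otherwise $u=a(1-a^{-1}(a-u))$ would be invertible. As $aE$ is closed, there is $x\in D$ such that $e=\phi(x)\notin aE$. We have $\dist(a^je,a^{j+1}E)=\dist(e,aE)>0$. Hence we can choose $c_0,c_1,\ldots\in\Q$ successively such that
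$$\dist\Big(\sum_{i\le j}c_ia^ie,\;a^{j+1}E\Big)\ge j\qquad\text{for all }j\;.$$
Let $(V_i)$ be a decreasing basis of neighbourhoods of $0$ in $D$. Each coset $c_ix+R$ is dense, so it contains an element $x_i$ with $a^lx_i\in V_i$ for $0\le l\le i$. Since $\phi(R)=0$, we have $\phi(x_i)=c_ie$. The series $t_j=\sum_{i\ge j}a^{i-j}x_i$ converge, and $t_0=\sum_{i\le j}a^ix_i+a^{j+1}t_{j+1}$. Applying $\phi$ to this finite sum gives
$$\phi(t_0)\in\sum_{i\le j}c_ia^ie+a^{j+1}E\;.$$
Thus $\|\phi(t_0)\|\ge j$ for all $j$, which is absurd.
\end{proof}

\begin{para}\label{setting} {\it Algebras with commutative reduction.} We say that a Banach $K$-algebra $B$ has {\it commutative reduction} if it has an open bounded $\fro$-subalgebra $B^\circ$ such that $\overline B=B^\circ/\vpi B^\circ$ is a commutative $\kappa$-algebra of finite type. Then $B^\circ$ is noetherian, and finitely generated $B^\circ$-modules are $\vpi$-adically complete. Let $N$ be a finitely generated $B$-module. We choose a finitely generated $B^\circ$-submodule $N^\circ$ which spans $N$, and give $N$ the norm with values in $|K|$ and unit ball $N^\circ$.

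Now let $D$ be a Fr\'echet $F$-algebra and $R\sub D$ a dense $K_0$-subalgebra. Suppose we are given a $K_0$-algebra homomorphism from $R$ to the bounded $K$-linear operators on $N$, and an $R$-linear map $\phi:D\ra N$ with $\phi(1)=0$. Let $\cR$ be the norm-closed $K$-span of the operators coming from $R$, and let $S$ be the closed $K$-span of $\phi(D)$. Then $\cR S\sub S$. We put $S^\circ=S\cap N^\circ$.
\end{para}

\begin{prop}\label{key} (i) If $y\in B^\circ$ acts on $N$ by an element of $\cR$, then there is a monic polynomial $P\in\fro[t]$ with $P(y)S^\circ\sub\vpi S^\circ$.

(ii) If all of $B$ acts by elements of $\cR$, then $S$ is a $B$-submodule of finite dimension over $K$.
\end{prop}

\begin{proof} By Krasner's lemma there is a finite extension $K_1$ of $K_0$ which is a dense subfield of $K$. Apply \ref{hump} to $K_1\otimes_{K_0}R\sub K_1\otimes_{K_0}D$ and to the map $c\otimes x\mapsto c\phi(x)$, whose image is dense in $S$. We find that an element of $\cR$ which is isometric on $S$ is surjective on $S$.

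(i) Let $t$ act by $y$ on $\overline N=N^\circ/\vpi N^\circ$ and on its subspace $\overline S=S^\circ/\vpi S^\circ$. Then $\overline N$ is a finite module over the $\kappa[t]$-algebra $\overline B$, which is of finite type. By generic freeness there is a monic $g\in\kappa[t]$ such that $\overline N[1/g]$ is free over the principal ideal domain $\kappa[t,1/g]$. Its submodule $\overline S[1/g]$ is then free too.

The polynomial $q=1+tg$ is injective on $\overline N[1/g]$ and prime to $g$, so it is injective on $\overline N$. If $Q\in\fro[t]$ lifts $q$, then $Q(y)$ is therefore an isometry of $N$, and hence surjective on $S$ and on $S^\circ$. So $q$ is surjective on $\overline S[1/g]$. As $q$ is not a unit of $\kappa[t,1/g]$, we get $\overline S[1/g]=0$. The $g$-power torsion of $\overline N$ is a finitely generated $\overline B$-module. Thus a single power of $g$ kills $\overline S$, and we let $P$ be a monic lift of it.

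(ii) Here $S^\circ$ is a $B^\circ$-submodule of $N^\circ$, so it is finitely generated. Applying (i) to lifts of algebra generators of $\overline B$, we see that $\overline B$ acts on $\overline S$ through a finite-dimensional quotient. Hence $\overline S$, and therefore $S$, is finite-dimensional.
\end{proof}

\subsection{Modules over distribution algebras}

\begin{thm}\label{main3} Let $G$ be any locally $L$-analytic group and $\Gamma\sub G$ a dense subgroup. Let $M$ be an arbitrary $D(G,K)$-module and $N$ a coadmissible one. Then every $K[\Gamma]$-linear map $f:M\ra N$ is $D(G,K)$-linear. In particular, $f$ is continuous if $M$ is coadmissible.
\end{thm}

\begin{proof} Let $H\sub G$ be a uniform open subgroup. As $D(G,K)$ is generated by $D(H,K)$ and $\Gamma$, it suffices to show that $f$ is $D(H,K)$-linear. Let $D$ be the distribution algebra of the $\Qp$-analytic group underlying $H$. Choose a minimal system $h_1,\ldots,h_n$ of topological generators of $H$ in $\Gamma$, and let $R\sub D$ be the $K$-algebra which they generate. We use the following facts from \cite[sec.~4 and proof of 5.1]{ST}. The algebra $D(H,K)$ is a quotient of $D$ by a closed ideal, so that $N$ is coadmissible over $D$. The algebra $R$ is dense in $D$. The completions $D_r$, for $1/p<r<1$ and $r\in p^\Q$, make $D$ a left and right Fr\'echet-Stein algebra, and $\gr D_r$ is the polynomial ring over $\gr K$ in the symbols of the $h_i-1$. In particular $K'\otimes_KD_r$ has commutative reduction if $K'/K$ is finite and $r\in|K'|$.

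Fix $m\in M$ and $r$, and let $\phi(x)$ be the image of $f(xm)-xf(m)$ in $N_r=D_r\otimes_DN$. The map $\phi:D\ra N_r$ is $R$-linear and $\phi(1)=0$. We have to show that $\phi=0$. By \ref{key} (ii), applied to $K'\otimes_KN_r$, the space $\phi(D)$ is finite-dimensional. Let $J\sub R$ be its annihilator, and write $R=W+J$ with a finite-dimensional subspace $W$ containing $1$. Choose $j_1,\ldots,j_s\in J$ such that $Wh_i\sub W+\sum_lKj_l$ for all $i$. Then $W+\sum_lj_lR$ contains $1$ and is stable under right multiplication by the $h_i$, so it equals $R$.

Finitely generated right ideals of $D$ are closed \cite[3.4, 3.6]{ST}. Hence $W+\sum_lj_lD$ is closed and dense, and thus equal to $D$. Finally $\phi(W)=0$ and $\phi(j_lD)=j_l\phi(D)=0$.
\end{proof}

\section{Localization on \texorpdfstring{$\frX_\infty$}{the Zariski-Riemann space}}

\subsection{Charts and their algebras}

\begin{para}\label{charts} {\it Cells and charts.} Let $\bbG_0$ be a split reductive model of $\bbG_K$ over $\fro$, with Lie algebra $\frg_\fro$ and split maximal torus $\bbT_0$. Its flag scheme $X_0$ has relative dimension $d\ge1$. The unipotent radical of a Borel subgroup containing $\bbT_0$ has an open orbit $C\sub X_0$, which we call a {\it cell}. The cells cover $X_0$. Root coordinates give $C=\Spec\,\fro[z_1,\ldots,z_d]$. The tangent sheaf of $C$ is free on the $\partial_i=\partial/\partial z_i$. It is also free on a basis $y_1,\ldots,y_d\in\frg_\fro$ of the Lie algebra of the unipotent radical.

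A {\it chart} is a pair $(U,H)$, where $U$ is a connected rational subdomain of the unit polydisc of a cell, and $H$ is an open pro-$p$ subgroup of $G\cap\bbG_0(\fro)$ which stabilizes $U$. Every such $U$ has an open stabilizer, and these $U$ form a basis of the topology of $\frX_\infty$. The quotients $a/b$, with $a,b\in K[z]$ and $b$ invertible on $U$, are dense in $\cO(U)$.
\end{para}

\begin{para}\label{algebras} {\it The algebras of a chart.} Let $\cA\sub\cO(U)$ be the ring of power-bounded functions. The lattice $\cA\frg_\fro=\bigoplus\cA\partial_i=\bigoplus\cA y_i$ of vector fields is $H$-stable. Let $k\ge k_0$, where $k_0$ is large; in particular $\vpi^{k_0-1}\partial_i(\cA)\sub\cA$. Put
$$B_k=\Big\{\sum_\alpha a_\alpha(\vpi^k\partial)^\alpha\;\Big|\;a_\alpha\in\cO(U),\;a_\alpha\ra0\Big\}\;,$$
and define $B_k^\circ$ by the condition $a_\alpha\in\cA$. Then $B_k$ has commutative reduction: $\overline B_k$ is the polynomial ring over $\cA/\vpi\cA$ in the classes of the $\vpi^ky_i$.

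Let $H_k$ be the kernel of $H\ra\bbG_0(\fro/p^2\vpi^k)$. An element $h\in H_k$ acts on $\cO(U)$ as the operator $\exp(\log h)\in B_k^\circ$. Identifying $h$ with this operator in the skew group ring $B_k\rtimes H$ gives a Banach algebra $A_k$. It is a crossed product, free over $B_k$ on representatives for $H/H_k$. The limit
$$A=\wD(U,H)=\varprojlim_kA_k$$
is Ardakov's completed skew group algebra. The $A_k$ are noetherian and the transition maps are flat, so that $A$ is Fr\'echet-Stein \cite[3.2.12, 3.4.8]{Ar}. The group $H$ and the ring $\cD(U)$ of operators of finite order generate a dense subalgebra. Since $\bigcap H_k=1$, the map $K[H]\ra A$ is injective.
\end{para}

\begin{lemma}\label{log} For $h\in H$ the series $\sum_{n\ge1}(1-h)^{n-1}/n$ converges in $A$. Its product with $h-1$ is the image of $\log h\in\Lie(G)$.
\end{lemma}

\begin{proof} Work in $A_k$, with the lattice $\sum_{g\in H}B_k^\circ g$. For large $j$ we have $h^{p^j}\in H_k$. Then $h^{p^j}\equiv1$ and $(h-1)^{p^j}\equiv0$ modulo $p$, which gives convergence. The logarithm series of $h$ is $p^{-j}$ times that of $h^{p^j}=\exp(p^j\log h)$.
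\end{proof}

\subsection{The functor \texorpdfstring{$\Loc$}{Loc}}

\begin{para}\label{recall} {\it Coadmissible equivariant $\cD$-modules.} We recall what we need from \cite[Thm.~B and sec.~3]{Ar}; there is a summary in \cite[sec.~2]{SV}. Call an affinoid open {\it small} if its tangent module has a free Lie lattice. Let $Y\sub\bbX^\rig$ be an admissible open which is stable under an open subgroup $G'\sub G$. An object of $\cC_{Y/G'}$ is a $G'$-equivariant $\cD_Y$-module with Fr\'echet topologies on its sections over small affinoids, such that each $g\in G'$ acts continuously. It is required to be locally isomorphic, with these topologies, to the sheaf attached to a coadmissible $\wD(U,H)$-module. Morphisms are equivariant, $\cD$-linear and continuous.

The category $\cC_{Y/G'}$ is abelian, with kernels and cokernels computed on the underlying sheaves. Its objects can be restricted to smaller $Y$ and $G'$, and their restriction maps are continuous. For a chart $(U,H)$, the functor $H^0(U,-)$ is an equivalence from $\cC_{U/H}$ to coadmissible $\wD(U,H)$-modules with their canonical topology.

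The map $H\ra A^\times$ extends to a continuous homomorphism $D(H,K)_{\theta_0}\ra A$. The localization of a coadmissible $D(G,K)_{\theta_0}$-module $M$ is given on charts by
$$\Loc(M)(U)=\varprojlim_kA_k\otimes_{D(H,K)}M=\varprojlim_kB_k\otimes_{D(H_k,K)}M\;.$$
An element $g\in G$ acts through $P\otimes m\mapsto gPg^{-1}\otimes gm$.
\end{para}

\begin{thm}[Ardakov]\label{ardakov} The functors $\Loc$ and $H^0$ are quasi-inverse equivalences between coadmissible $D(G,K)_{\theta_0}$-modules and $\cC_{\bbX^\rig/G}$.
\end{thm}

\begin{proof} For semisimple $\bbG$ this is \cite[Thm.~C]{Ar}, and we reduce to that case. Choose a compact open subgroup $H'\times Z'\sub G$ with $H'$ in the derived group and $Z'$ central. Since $\theta_0$ vanishes on $\Lie(Z')$, the algebra $D(Z',K)$ acts through $D^\infty(Z',K)=\prod_\chi K_\chi$, a product of finite extensions of $K$. For open $H''\sub H'$ we have
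$$D(H''\times Z',K)_{\theta_0}=\prod_\chi D(H'',K)_{\theta_0}\otimes_KK_\chi\;,$$
and likewise for the algebras $\wD(U,H''\times Z')$. In both cases each defining Banach algebra involves only finitely many $\chi$. Hence each of the two categories for $H'\times Z'$ is the product over $\chi$ of the categories of objects with a $K_\chi$-action in the corresponding category for $H'$. The functors respect these decompositions, so the theorem holds for $H'\times Z'$.

If $\sM\in\cC_{\bbX^\rig/G}$, then $G$ acts by continuous automorphisms on the coadmissible $D(H'\times Z',K)$-module $H^0(\sM)$, which thus becomes a coadmissible $D(G,K)$-module. The isomorphisms $M\ra H^0(\Loc(M))$ and $\Loc(H^0(\sM))\ra\sM$ are $G$-equivariant by construction.
\end{proof}

\subsection{Comparison with formal models} The following compatibility is anticipated in the introduction of \cite{Ar}. We turn the right action of \cite{HPSS} into a left action by inversion.

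\begin{prop}\label{comparison} Let $K=L$ and $G=\bbG(L)$, and let $\sM\in\sC^G_\cF$ be the system attached in \cite{HPSS} to a coadmissible $D(G,L)_{\theta_0}$-module $M$. Then $\sM_\infty$ is naturally isomorphic to $\Loc(M)$ as an equivariant sheaf.
\end{prop}

\begin{proof} The domain $U$ of a chart is the generic fiber of an affine open $\frU$ in an admissible blow-up $\frX$ of the completion of $X_0$. For large $k$ put $B_k^\dagger=\sD^\dagger_{\frX,k}(\frU)$, and let $G_k$ be the kernel of $\bbG_0(\fro)\ra\bbG_0(\fro/\vpi^k)$. By \cite[sec.~5.1]{HPSS}, the sheaf $\sM_{\frX,k}$ is the localization of the finitely presented module $\cD^{\rm an}(\bbG(k)^\circ)\otimes_{D(G_{k+1},L)}M$. Direct images along blow-ups and sections over affine opens are exact on coherent modules, and the former preserve the sheaves $\sD^\dagger_{\frX,k}$ \cite{HSS}. Hence the presheaf which defines $\sM_\infty$ has on $U$ the value $\varprojlim_kB_k^\dagger\otimes_{D(G_{k+1},L)}M$.

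Define $c$ by $\vpi^c\fro=p^2\fro$, so that $H_k=G_{k+c}$ for large $k$. As $p^{|\alpha|}/\alpha!\in\Z_p$, we have $B^\dagger_{k+c}\sub B_k\sub B_k^\dagger$. These inclusions are compatible with the maps from the distribution algebras, which are continuous and send $\delta_g$ to $\exp(\log g)$. We obtain maps
$$B^\dagger_{k+c}\otimes_{D(G_{k+c+1},L)}M\lra B_k\otimes_{D(H_k,L)}M\lra B_k^\dagger\otimes_{D(G_{k+1},L)}M$$
which interlace the two projective systems. The resulting isomorphism of limits commutes with restriction. It is equivariant because $G$ acts on both sides by the formula in \ref{recall}.
\end{proof}

\section{Full faithfulness}

\subsection{Two results on cells} Fix a cell $j:C\hookrightarrow X_0$. Its reduced complement $Z$ is a nonzero effective Cartier divisor, and all these objects are defined over $\Z$.

\begin{prop}\label{embedding} Every point $x\in\bbX(K)$ has arbitrarily small polydisc neighbourhoods $U'$ with the following property. There are a lattice $\frl\sub\frg$ with $[\frl,\frl]\sub\vpi\frl$, a finitely generated module $E$ over the $\vpi$-adically completed enveloping algebra $\widehat{U(\frl)}_K$ with infinitesimal character $\theta_0$, and a continuous injective $U(\frg)$-linear map $\cO(U')\ra E$.
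\end{prop}

\begin{proof} Let $\sD^\circ$ be the sheaf of differential operators on $X_0$ generated by $\cO_{X_0}$ and $\vpi\frg_\fro$. On each cell, $Z$ is defined by a polynomial $s$ with integer coefficients. By Bernstein \cite{Be} and Kashiwara \cite{Ka} there is an identity
$$P(\lambda)\,s^{\lambda+1}=b(\lambda)\,s^\lambda\;,$$
where $P$ is a polynomial in $\lambda$ with coefficients in the Weyl algebra over $\Q$, and $b\ne0$ has only rational roots. Multiplying these identities by suitable factors, we may assume that the coefficients of $P$ are sections of $\sD^\circ$, that $b$ is the same for all cells, and that $b$ is a product of factors $u\lambda+v$ with $u,v\in\Z$.

Choose $m_0\ge0$ with $b(-m)\ne0$ for $m>m_0$, and put
$$\cE=\sD^\circ\cdot\cO(m_0Z)\sub j_*\cO_C\;,\qquad c_m=\prod_{m_0<i\le m}b(-i)\;.$$
The identities give $c_m\cO(mZ)\sub\cE$ by induction on $m$. A product of distinct nonzero integers of absolute value at most $n$ divides $(n!)^2$, so $v_p(c_m)=O(m)$. Moreover, the pole order of $z^\alpha$ along $Z$ is $O(|\alpha|)$. Writing $E^\circ=H^0(X_0,\cE)$, we find an integer $c\ge0$ with
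$$p^{c(|\alpha|+1)}z^\alpha\in E^\circ\sub\fro[z]\qquad\text{for all }\alpha\;.$$

The module $E^\circ$ is finitely generated over $U(\vpi\frg_\fro)$. Indeed, filter $\cE$ by the order of the operators applied to $\cO(m_0Z)$. Then $\gr\,\cE$ is a coherent sheaf on $X_0\times\Spec\,{\rm Sym}(\vpi\frg_\fro)$. By properness $H^0(X_0,\gr\,\cE)$ is finite over ${\rm Sym}(\vpi\frg_\fro)$, and so is its submodule $\gr E^\circ$.

Let $E=\widehat{E^\circ}\otimes_\fro K$. It has infinitesimal character $\theta_0$, because $K[z]$ is dense in it. If $\bbB$ is the polydisc $|z_i|\le|p|^{-c}$, the displayed inclusions show that the identity of $K[z]$ extends to continuous maps
$$\cO(\bbB)\lra E\lra K\langle z\rangle\;.$$
Their composite is the restriction map, so the first map is injective. It is $U(\frg)$-linear by continuity. Finally, $\bbG(K)$ is transitive on $\bbX(K)$, and suitable elements of $\bbT_0(K)$ contract $\bbB$ to the origin. So $x$ has arbitrarily small neighbourhoods $U'=g\bbB$ with $g\in\bbG(K)$. We transport the construction by $g$, taking $\frl=\Ad(g)(\vpi\frg_\fro)$.
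\end{proof}

\begin{lemma}\label{weyl} Let $\cW$ be the Weyl algebra of algebraic differential operators on $C_K$. An additive map $f:M\ra N$ between $\cW$-modules which commutes with all elements of $\frg$ is $\cW$-linear.
\end{lemma}

\begin{proof} By \cite{BB}, $H^0$ is an equivalence from quasi-coherent $\cD_\bbX$-modules to $U(\frg)_{\theta_0}$-modules. Under it $M$ corresponds to $j_*\widetilde M$, and $M/\frg M$ corresponds to a quotient $\cO_\bbX\otimes_K(M/\frg M)$ of $j_*\widetilde M$. A local equation of $Z$ acts surjectively on this quotient, whence $M=\frg M$. For $c\in K$, $y\in\frg$ and $m\in M$ we have $f(cym)=(cy)f(m)=cf(ym)$. So $f$ is $K$-linear, and therefore $U(\frg)$-linear. It thus comes from a $\cD_\bbX$-linear map $j_*\widetilde M\ra j_*\widetilde N$, and we take sections over $C_K$.
\end{proof}

\subsection{Equivariant maps on a chart}

\begin{thm}\label{local} Let $(U,H)$ be a chart, $A=\wD(U,H)$, and $\Delta\sub H$ a dense subgroup. Let $M$ be an arbitrary $A$-module and $N$ a coadmissible one. Then every $K_0[\Delta]$-linear map $f:M\ra N$ is $A$-linear.
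\end{thm}

\begin{proof} Since $N$ embeds into $\prod_kA_k\otimes_AN$, we may assume instead that $N$ is a finitely generated $A_k$-module for some $k$. It is then finitely generated over $B_k$. Fix $m\in M$ and put
$$\phi(x)=f(xm)-xf(m)\;,\qquad x\in A\;.$$
This map is $K_0[\Delta]$-linear and $\phi(1)=0$.

For an open subgroup $H'\sub H$, let $D_{H'}$ be the closure of $K_0[\Delta\cap H']$ in $A$. It is a Fr\'echet $F$-algebra. The elements $\log h$, for $h\in\Delta\cap H'$, span $\Lie(G)$ over $\Qp$. Because $FL=K$, they span $\frg$ over $F$. By \ref{log}, the image of $\frg$ in $A$ therefore satisfies
$$\frg\;\sub\sum_{h\in\Delta\cap H'}(h-1)D_{H'}\;.\eqno(*)$$

{\it Assertion 1: $\phi(D_H)$ lies in a $B_k$-submodule $T\sub N$ which is finitely generated over $\cO(U)$.}

Apply \ref{key} (i) to $\phi:D_H\ra N$. By $(*)$ it applies to the elements $\vpi^ky_i$, and gives monic polynomials $P_i$ with $P_i(\vpi^ky_i)S^\circ\sub\vpi S^\circ$. The module $T^\circ=B_k^\circ S^\circ\sub N^\circ$ is finitely generated over $B_k^\circ$. As $\overline B_k$ is commutative, all $P_i(\vpi^ky_i)$ kill $T^\circ/\vpi T^\circ$. By the description of $\overline B_k$ in \ref{algebras}, this quotient is finite over $\cA/\vpi\cA$. Since $\cA$ is $\vpi$-adically complete and $T^\circ$ is separated, $T^\circ$ is finite over $\cA$. We take $T=T^\circ\otimes_\fro K$.

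{\it Assertion 2: Some open subgroup $H'\sub H$ acts trivially on $\phi(D_{H'})$.}

The finite $\cO(U)$-module $T$ has an integrable connection, so it is projective, of rank $r$ say. Choose a finite extension $K'/K$ and $x\in U(K')$. The $\partial_i$ are bounded operators on $T$, so the formal horizontal sections at $x$ converge near $x$. Hence we can choose $U'\sub U_{K'}$, $\frl$ and $E$ as in \ref{embedding}, over $K'$, such that the connection is trivial on $U'$. This gives a continuous $U(\frg)$-linear map
$$\iota:T\lra\cO(U')\otimes_{\cO(U)}T\simeq\cO(U')^r\lra E^r\;.$$
It is injective, because $T$ is projective and $U$ is smooth and connected.

Choose an open subgroup $H'\sub H_k$ with $\log H'\sub p^2\frl$. By the Baker-Campbell-Hausdorff formula, $h\mapsto\exp(\log h)\in\widehat{U(\frl)}$ defines an action of $H'$ on $E^r$. The action of $H'$ on $T$ is given by the same convergent series, so $\iota$ is $H'$-equivariant. Thus $\iota\circ\phi:D_{H'}\ra E^r$ is $K_0[\Delta\cap H']$-linear.

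The algebra $\widehat{U(\frl)}_{K'}$ has commutative reduction. The closed $K'$-span of the operators $h\in\Delta\cap H'$ on $E^r$ is an algebra which contains their logarithms. It therefore contains the image of $\widehat{U(\frl)}_{K'}$. By \ref{key} (ii), $\iota(\phi(D_{H'}))$ lies in a finite-dimensional submodule of $E^r$. A finite-dimensional module with infinitesimal character $\theta_0$ is killed by $\frg$. So $H'$ acts trivially on it, and the assertion follows from the injectivity of $\iota$.

{\it Assertion 3: $f$ is $\cW$-linear.}

For $h\in\Delta\cap H'$ and $x\in D_{H'}$, Assertion 2 gives $\phi((h-1)x)=(h-1)\phi(x)=0$. By $(*)$ we get $\phi(\frg)=0$. As $m$ was arbitrary, $f$ commutes with $\frg$, and \ref{weyl} applies.

{\it Assertion 4: $f$ is $A$-linear.}

Let $R\sub A$ be the ring of all elements which commute with $f$. It contains $\Delta$ and $\cW$, and with any unit of $A$ it contains the inverse. By \ref{charts} and \ref{algebras} it is a dense $K$-subalgebra of $A$. Now apply \ref{key} (ii) to the $R$-linear map $\phi:A\ra N$. It shows that $\phi(A)$ lies in a finite-dimensional $B_k$-module. Such a module is zero, as one sees by taking the trace of $[\partial_1,z_1]=1$.
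\end{proof}

\subsection{Equivariant maps of sheaves}

\begin{thm}\label{main1} (i) Let $Y\sub\bbX^\rig$ be an admissible open which is stable under an open subgroup $G'\sub G$, and let $\Gamma\sub G'$ be a dense subgroup. The forgetful functor $\cC_{Y/G'}\ra\Sh_\Gamma(Y)$ is exact and fully faithful.

(ii) For every dense subgroup $\Gamma\sub G$, the functor $\Loc$ from coadmissible $D(G,K)_{\theta_0}$-modules to $\Sh_\Gamma(\frX_\infty)$ is exact and fully faithful.

(iii) In the setting of \cite{HPSS}, the functor $\sM\rightsquigarrow\sM_\infty$ from $\sC^G_\cF$ to $G$-equivariant abelian sheaves on $\frX_\infty$ is fully faithful. A fortiori it is fully faithful as a functor to $G$-equivariant $\sD_\infty$-modules.
\end{thm}

\begin{proof} (i) Only fullness needs proof. Let $f:\sM\ra\sN$ be a morphism in $\Sh_\Gamma(Y)$ between objects of $\cC_{Y/G'}$. For a chart $(U,H)$ with $U\sub Y$ and $H\sub G'$, the map $f_U$ is $\wD(U,H)$-linear by \ref{local}. Hence it is $\cD(U)$-linear, $H$-equivariant and continuous. Since $G'=\Gamma H$, the morphism $f$ commutes with every $g\in G'$ on sections over $U$. So $f$ is a morphism of $G'$-equivariant $\cD$-modules. A small affinoid $V$ is covered by finitely many such $U_i$, and $\sN(V)\ra\prod\sN(U_i)$ is continuous and injective. Thus $f_V$ has closed graph and is continuous.

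Part (ii) follows from (i) and \ref{ardakov}. Part (iii) follows from (ii) with $K_0=\Q$, together with \ref{comparison} and \cite[Thm.~2]{HPSS}.
\end{proof}

\section{The essential image}

\subsection{Locality}

\begin{thm}\label{locality} A sheaf $\sF\in\Sh_G(\frX_\infty)$ lies in the essential image of $\Loc$ if and only if every point has a quasi-compact open neighbourhood $Y$, stable under an open subgroup $H\sub G$, such that $\sF|_Y$ is isomorphic in $\Sh_H(Y)$ to an object of $\cC_{Y/H}$. This holds in particular if $\sF$ is locally isomorphic to localizations of coadmissible $D(H,K)_{\theta_0}$-modules.
\end{thm}

\begin{proof} The condition is clearly necessary. If it holds, we can cover $\frX_\infty$ by finitely many charts $(U_i,H_i)$ and identify $\sF|_{U_i}$ with an object $\sM_i$ of $\cC_{U_i/H_i}$. For $g\in G$ put $Y=U_i\cap g^{-1}U_j$ and $H'=H_i\cap g^{-1}H_jg$. The action of $g$ on $\sF$ is an isomorphism
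$$\sM_i|_Y\lra g^*(\sM_j|_{gY})$$
in $\Sh_{H'}(Y)$ between two objects of $\cC_{Y/H'}$. By \ref{main1} (i) it is $\cD$-linear and bicontinuous. Taking $g=1$, we see that the $\cD$-module structures glue. Taking $g$ arbitrary, we see that $\sF$ becomes a $G$-equivariant $\cD$-module.

For a small affinoid $V$, give $\sF(V)$ its Fr\'echet topology as the kernel of the continuous map $\prod_i\sF(V\cap U_i)\ra\prod_{i,j}\sF(V\cap U_i\cap U_j)$. If $V\sub U_i$, this is the topology of $\sM_i(V)$ by the open mapping theorem. The map $g:\sF(V)\ra\sF(gV)$ has closed graph, because $g$ is continuous on the sections over each $V\cap U_i\cap g^{-1}U_j$. Hence $\sF$ underlies an object of $\cC_{\bbX^\rig/G}$, and we conclude by \ref{ardakov}.
\end{proof}

\subsection{Generators} We now show that coadmissibility on a chart amounts to finite presentation. Krull dimension is meant in the sense of \cite[ch.~6]{MR}, and the zero module has dimension $-1$.

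\begin{lemma}\label{pencil} Let $u,v:P\ra Q$ be morphisms between objects of finite length in a $K$-linear abelian category, and let $\ell$ denote length. For all but finitely many $t\in K$ one has
$$\ell(\im(u+tv))\ge\ell(uP+v(\ker u))\;.$$
\end{lemma}

\begin{proof} We use induction on $\ell(P)$ and take $t\ne0$. Put $P_0=\ker u$. If $P_0\ne0$, consider the induced maps $\bar u,\bar v:P/P_0\ra Q/vP_0$. As $(u+tv)P_0=vP_0$, we get for almost all $t$
$$\ell(\im(u+tv))=\ell(vP_0)+\ell(\im(\bar u+t\bar v))\ge\ell(vP_0)+\ell(\im\,\bar u)=\ell(uP+vP_0)\;.$$
If $P_0=0$, we must show that $u+tv$ is injective for almost all $t$. Its kernel lies in $P'=v^{-1}(uP)$. If $P'\ne P$, apply the induction hypothesis to $P'$. Otherwise $v=uw$ for an endomorphism $w$ of $P$, and the kernel is the eigenspace of $w$ for $-1/t$. The sum of the eigenspaces is direct, so almost all of them vanish.
\end{proof}

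\begin{lemma}\label{generators} Let $\Lambda$ be a simple left noetherian Banach $K$-algebra of Krull dimension at most $e$. Let $N$ be a finitely generated $\Lambda$-module without free submodules of rank $r+1$. Then the tuples which generate $N$ are dense in $N^{r+e+1}$.
\end{lemma}

\begin{proof} Suppose $N\ne0$ has Krull dimension $\delta$. Consider the quotient of the category of finitely generated modules of dimension $\le\delta$ by those of dimension $<\delta$. Its objects have finite length $\ell$. Given a nonempty open set $\Omega\sub N$, choose $m\in\Omega$ with $\ell(\Lambda m)$ maximal, and let $I$ be the annihilator of $m$. We claim that $I=0$ or $\ell(N/\Lambda m)=0$.

Suppose that neither holds. Since $\Lambda$ is simple, $IN=I\Lambda N=N$. So there is $n\in N$ with $\ell(\Lambda m+In)>\ell(\Lambda m)$. Apply \ref{pencil} to the two projections $u,v$ from $\Lambda\cdot(m,n)\sub N^2$ to $N$. As $v(\ker u)=In$, we get $\ell(\Lambda(m+tn))>\ell(\Lambda m)$ for almost all $t$. For small $t$ this contradicts the choice of $m$.

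If $I=0$, then $N/\Lambda m$ has no free submodule of rank $r$. If $\ell(N/\Lambda m)=0$, then $N/\Lambda m$ has dimension $<\delta$. Given nonempty open sets $\Omega_1,\Omega_2,\ldots$ in $N$, choose $m_1\in\Omega_1$ in this way, repeat the argument in $N/\Lambda m_1$ with the image of $\Omega_2$, and so on. The first case occurs at most $r$ times and the second at most $e+1$ times. After $r+e+1$ steps the quotient is zero.
\end{proof}

\begin{lemma}\label{simple} Let $\bbG$ be adjoint, let $(U,H)$ be a chart and $k\ge k_0$.

(i) The ring $B_k$ is simple, of Krull dimension at most $2d$.

(ii) The same holds for the image $\Lambda$ of $A_{k'}$ in $A_k$, if $k'$ is large enough.
\end{lemma}

\begin{proof} (i) Identify the Banach space $B_k$ with $\cO(U)\langle\xi_1,\ldots,\xi_d\rangle$ by sending $a(\vpi^k\partial)^\alpha$ to $a\xi^\alpha$. A two-sided ideal is closed, and stable under left multiplication by $\cO(U)$ and right multiplication by the $\vpi^k\partial_i$. So it is an ideal of this commutative affinoid algebra. Commutators with $\partial_i$ and $z_i$ show that it is stable under all partial derivatives. If it is proper, its elements therefore vanish to infinite order at some point. They are then zero, because the affinoid is smooth and connected.

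Sending a left ideal $I$ to the image of $I\cap B_k^\circ$ in $\overline B_k$ preserves strict inclusions, by Nakayama's lemma. As $\overline B_k$ has dimension $2d$, this gives the bound.

(ii) Put $B=B_{k'}$. The bound follows from (i), because $\Lambda$ is a finite $B$-module. Let $J\sub H$ be the normal subgroup of elements which act on $B$ by inner automorphisms. We first show that, for large $k'$, the image of $J$ in $A_k$ lies in $B$.

Suppose that $h$ acts as conjugation by $u\in B^\times$. For $a\in\cO(U)$ we have $ua=h(a)u$ in $B$, and hence $u(a)=h(a)u(1)$. Thus $u(1)$ is a unit, and $v=u(1)^{-1}u\in B$ acts on $\cO(U)$ as $h$. Put $\delta_i=h(z_i)-z_i$. The relations $[v,z_i]=\delta_iv$ and $v(1)=1$ force $v=\sum_\alpha\delta^\alpha\partial^\alpha/\alpha!$. Since $v\in B_{k'}$, it follows that
$$|h(z_i)-z_i|_{\sup}\le|\vpi|^{k'}\qquad(1\le i\le d)\;.$$
These inequalities define a decreasing sequence of closed subsets of $H$. Its intersection is trivial, because $\bbG$ acts faithfully on $\bbX$ and $U$ is Zariski dense. By compactness, $J\sub H_k$ for large $k'$. The image of $h\in J$ in $A_k$ is then $\exp(\log h)\in B_k$. It equals $v$, since $B_k$ acts faithfully on $\cO(U)$ by (i).

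We finish with the usual argument for outer crossed products. Let $I\ne0$ be a two-sided ideal of $\Lambda$. It contains an element $x=\sum_{i=1}^sb_ih_i$ with $s\ge1$, nonzero $b_i\in B$, and $h_i\in H$ distinct modulo $J$. Take such an expression with $s$ minimal, allowing $x=0$. Multiplying by $h_1^{-1}$ and using $Bb_1B=B$, we may assume $h_1=1$ and $b_1=1$. For $b\in B$, minimality applied to $bx-xb$ gives $bb_i=b_i\,h_ibh_i^{-1}$ for all $i$. So $Bb_i=b_iB$ is a nonzero ideal, $b_i$ is a unit, and $h_i\in J$. Hence $s=1$ and $1\in I$.
\end{proof}

\begin{prop}\label{fp} Let $\bbG$ be adjoint and let $(U,H)$ be a chart. Every coadmissible module $M$ over $A=\wD(U,H)$ is finitely presented.
\end{prop}

\begin{proof} Put $M_k=A_k\otimes_AM$. Suppose that $M_{k_0}$ has $r$ generators, and let $s=r+2d+1$. For given $k$, choose $k'$ and $\Lambda$ as in \ref{simple}, and put $N=\Lambda\otimes_{A_{k'}}M_{k'}$. The ring $A_{k_0}$ is flat over $A_{k'}$, hence over its quotient $\Lambda$. A free submodule of rank $r+1$ in $N$ would thus give one in $M_{k_0}$. This would lift to an embedding $A_{k_0}^{r+1}\ra A_{k_0}^r$, which is impossible over a noetherian ring. By \ref{generators}, generating tuples are dense in $N^s$. The continuous map $N\ra A_k\otimes_\Lambda N=M_k$ has dense image, so generating tuples are dense in $M_k^s$. They also form an open set, because surjectivity is an open condition on bounded maps $A_k^s\ra M_k$.

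Let $\Omega_k\sub M^s$ be the open set of tuples whose image generates $M_k$. It contains $\Omega_l$ for $l\ge k$, and $\Omega_l$ has dense image in $M_l^s$. Hence $\Omega_k$ is dense. By Baire's theorem some tuple lies in all $\Omega_k$. It defines a map $A^s\ra M$ whose coadmissible cokernel vanishes at every level, and is therefore zero. The kernel is coadmissible, so it is finitely generated by the same argument.
\end{proof}

\subsection{Sheaves locally of finite presentation} We use the sheaves $\sP_H$ and the definition given in the introduction. Let $Z_G$ be the kernel of $G\ra\bbG^{\rm ad}(L)$.

\begin{thm}\label{main2} The functor $\Loc$ is an equivalence from the coadmissible $D(G,K)_{\theta_0}$-modules on which some open subgroup of $Z_G$ acts trivially onto the full subcategory of $\Sh_G(\frX_\infty)$ of sheaves locally of finite presentation. The condition on $Z_G$ holds for all modules if $\bbG$ is semisimple, and for all modules with a central character in general.
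\end{thm}

\begin{proof} Full faithfulness is \ref{main1}. Let $M$ be as in the statement. Cover $\frX_\infty$ by charts $(U,H)$ such that $H\cap Z_G$ acts trivially on $M$. Then $\Loc(M)(U)$ is a coadmissible module over $\wD(U,\overline H)=\sP_H(U)$. It has a finite presentation by \ref{fp}, and \ref{recall} turns this into the required exact sequence on $U$.

Conversely, let $\sF$ be locally of finite presentation. Shrinking $U$, we may assume that it is quasi-compact and stable under an open subgroup $H'\sub H$. By \ref{main1} (i), the map $\sP_H^{\,a}|_U\ra\sP_H^{\,b}|_U$ is a morphism in $\cC_{U/H'}$, so its cokernel lies in this category. By \ref{locality}, $\sF\simeq\Loc(M)$ for some $M$. Since $\frX_\infty$ is quasi-compact, an open subgroup of $Z_G$ acts trivially on $\sF$, and hence on $M=H^0(\frX_\infty,\sF)$.

For the last assertion, note that $Z_G$ is finite if $\bbG$ is semisimple. In general a central character has derivative zero, because of $\theta_0$, and so has open kernel.
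\end{proof}

\section{Complements and examples}

\subsection{Other infinitesimal characters} Let $\theta$ be the infinitesimal character attached to a $K$-valued weight $\lambda$ which is dominant in the sense of \cite{BB}, but not necessarily regular or integral. Let $\cD_\lambda$ be the corresponding sheaf of twisted differential operators on the algebraic variety $\bbX$.

\begin{cor}\label{twisted} The functor $M\rightsquigarrow\cD_\lambda\otimes_{U(\frg)}M$ from coadmissible $D(G,K)_\theta$-modules to $G$-equivariant $\cO_\bbX$-modules is fully faithful.
\end{cor}

\begin{proof} By \cite{BB} the global sections of $\cD_\lambda\otimes_{U(\frg)}M$ are $M$, and they generate this sheaf over $\cO_\bbX$. An equivariant $\cO_\bbX$-linear map is thus determined by a $K[G]$-linear map on global sections. That map is $D(G,K)$-linear by \ref{main3}.
\end{proof}

We do not know whether the analogue of \ref{main1} holds for every regular dominant $\lambda$. The estimate in \ref{embedding} uses that the exponents which occur are rational.

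\subsection{Limits of the results}

\begin{para} {\it Sheaves of sets.} The additive structure cannot be dropped from \ref{main1}. The map $a\mapsto a^2$ is an equivariant endomorphism of the sheaf of sets underlying $\cO=\Loc(K)$.
\end{para}

\begin{para} {\it Extensions.} The essential image need not be closed under extensions, so \ref{main1} does not extend to derived categories of equivariant sheaves. Take $K_0=K$ and $G={\rm GL}_2(L)$. Let $W$ be the extension of the trivial representation by itself given by $\log\circ\det$, for some branch of the logarithm. Then $\cO\otimes_KW$ is an extension of $\cO$ by $\cO$ with global sections $W$. It is not a localization, because a finite-dimensional $D(G,K)_{\theta_0}$-module is smooth, and $W$ is not.
\end{para}

\begin{para} {\it Coadmissibility.} In \ref{main3} the target cannot be an arbitrary Banach module. Let $K=L=\Qp$ and $G=\Z_p$, so that $D(G,K)$ is the ring of analytic functions on the disc $|T|<1$. Let $N$ be the completion of its fraction field for a Gauss norm. A nonzero element of $K[G]$ is bounded and has finitely many zeros, whereas $t=\log(1+T)$ has infinitely many. Hence $1$ and $t$ are linearly independent over the fraction field of $K[G]$. There is therefore a $K[G]$-linear endomorphism of $N$ with $1\mapsto0$ and $t\mapsto1$, and it is not $D(G,K)$-linear.
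\end{para}

\end{document}
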